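\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}_1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Equivalence of ensembles under multiple constraints]{A short proof of the equivalence of ensembles and localization under multiple constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
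Nam studied the microcanonical ensembles given by several unbounded observables of increasing growth. His theorems identify the limit of the marginals and its phase transition, give the large deviations of the empirical distribution together with the maximum component, and establish localization at a single site. We give short proofs of all of them. Maximizing one concave function on $\R^k$ produces a product measure that dominates the ensemble up to a subexponential factor, and the equivalence of ensembles then follows from Hoeffding's inequality. Our assumptions are slightly weaker than the original ones, and the marginals converge in total variation.
\end{abstract}

\subjclass[2020]{60F10, 82B05, 82B26}
\keywords{Microcanonical ensemble, equivalence of ensembles, large deviations, localization}

\maketitle

\section{Introduction}

\subsection{Motivation}
Condition $n$ independent, identically distributed random variables on the values of several empirical means. If the observables being averaged are bounded, then any fixed number of the variables become independent as $n\to\infty$, and their common law is an exponential tilt with the prescribed moments. This is the \emph{equivalence of ensembles}. If the observables are unbounded, the limit may miss one of the moments. Chatterjee \cite{Ch} proved this for a uniform point of
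\[
\Big\{x\in(0,\infty)^n \ :\ \sum x_i=n,\ \sum x_i^2=bn\Big\}.
\]
For $b>2$, a typical coordinate is asymptotically exponential with mean one, so its limit has second moment $2$. The missing amount $(b-2)n$ is carried by a single coordinate.

Nam \cite{N} extended this picture to any finite family of observables in which each grows faster than the one before. The limit maximizes the entropy subject to the constraints, with the last constraint relaxed to an inequality. When that inequality is strict, and under a further growth condition, the excess localizes at one site. The purpose of this paper is to prove these theorems by a short and elementary argument.

\subsection{Previous works and our contributions}
The proof in \cite{N} follows Kim and Ramanan \cite{KR} in starting from Cram\'er's theorem in an infinite-dimensional space. This gives a weak large deviation principle for the empirical distribution jointly with the empirical means. The marginals are obtained from an abstract Gibbs conditioning principle and a criterion for propagation of chaos. The limit is then identified through the essential smoothness of a Legendre transform, and delocalization requires a study of where that transform is strictly monotone. Localization is proved by adapting the counting argument of \cite{Ch}.

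We use none of these steps. Our proof of the equivalence of ensembles has two ingredients.
\begin{enumerate}
\item We maximize an explicit concave function on $\R^k$. Its first order condition gives the entropy maximizer, the relaxation of the last constraint, and the phase transition all at once (Lemma \ref{dual}).
\item We bound probabilities from below by placing the excess on finitely many coordinates and applying the law of large numbers to the others (Lemma \ref{lower}).
\end{enumerate}
Together they show that the ensemble is at most $e^{o(n)}$ times a product measure. Hoeffding's inequality for that product measure gives both the convergence of marginals and delocalization. The joint large deviation principle follows from (2) and Sanov's theorem, and localization follows from one Chernoff bound.

The devices themselves are classical, and our contribution is the way they are combined. The closest earlier work in method is that of Csisz\'ar \cite{Cs75,Cs84}. Inequality \eqref{key} below is a form of his Pythagorean inequality, and the comparison of a conditioned law with a product measure is the idea behind his conditional limit theorem. Tilting at a dominating point goes back to Ney \cite{Ney}. L\'eonard and Najim \cite{LN} and L\'eonard \cite{L} use Orlicz spaces to treat general convex constraints for which the entropy minimum need not be attained. We use no theorem from these general theories. Placing the excess on a few coordinates is the familiar big jump construction, which also appears in \cite{Ch,N}. The truncated Chernoff bound is standard for stretched exponential tails, a subject going back to Nagaev \cite{Na}; see \cite{BKLP,GPT,GRR}.

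\subsection{Organization of the paper}
Section \ref{sec2} contains the statements. The equivalence of ensembles is proved in Section \ref{sec3}, and the results on the maximum component in Section \ref{sec4}. Section \ref{sec5} illustrates them with power functions. The appendix contains an elementary estimate on the length of an interval.

We write $\cM$ for the probability measures on $(0,\infty)$, with the weak topology, and $\mu(f)=\int f\,d\mu$. The relative entropy is $H(\mu|\nu)$. The differential entropy is $h(\mu)=-\int\rho\log\rho\,dx$ if $\mu=\rho\,dx$, and $-\infty$ if $\mu$ has no density. Also $\|\mu-\nu\|=\sup_A|\mu(A)-\nu(A)|$. For $q\in\R^k$ we put $|q|=\sum_i|q_i|$ and $q'=(q_1,\dots,q_{k-1})$, and $e_1,\dots,e_k$ is the standard basis. The symbol $o(\cdot)$ refers to $n\to\infty$ with $\delta$ fixed, unless stated otherwise.

\section{Main results}\label{sec2}

Let $k\ge2$ and $\phi=(\phi_1,\dots,\phi_k)$.

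\begin{assumption}\label{ass}
The functions $\phi_i:(0,\infty)\to(0,\infty)$ have the following properties.\\
(C1) Each $\phi_i$ is increasing, of class $C^1$, and unbounded.\\
(C2) $\int_0^\infty e^{-c\phi_i}dx<\infty$ for all $i$ and all $c>0$.\\
(C3) $\phi_i(x)/\phi_{i+1}(x)\to0$ as $x\to\infty$, for $i<k$.\\
(C4) There is a constant $C$ such that $\frac{d}{dx}\phi_k(x)\le C\phi_k(x)^C$ for large $x$.
\end{assumption}

Assumption 1 of \cite{N} implies ours. There, (C3) is replaced by $\phi_i^\kappa<\phi_{i+1}$ with $\kappa>1$, and (C4) by two-sided bounds on the derivative of every $\phi_i$.

Let $\lambda=Z^{-1}e^{-\phi_1}dx\in\cM$, and let $X_1,X_2,\dots$ be the coordinates under $\PP=\lambda^{\otimes\mathbb N}$. Set
\[
L_n=\frac1n\sum_{l=1}^n\delta_{X_l},\qquad S_n=(S_n^1,\dots,S_n^k)=L_n(\phi),\qquad M_n=\max_{l\le n}\frac{\phi_k(X_l)}n,
\]
and let $N_n$ be the second largest of the numbers $\phi_k(X_l)/n$, $l\le n$. For $a\in\R^k$ and $\delta>0$, the microcanonical ensemble is $\PP(\,\cdot\,|C_n^\delta)$, where
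\[
C_n^\delta=\{|S_n^i-a_i|\le\delta\text{ for all }i\le k\}.
\]
For $\delta\ge0$, the relaxed constraint set is
\[
\cT_\delta(a)=\{\mu\in\cM\ :\ |\mu(\phi_i)-a_i|\le\delta\text{ for }i<k,\ \ \mu(\phi_k)\le a_k+\delta\}.
\]

The admissible values of $a$ are those of \cite{N}. Let $\mathcal V$ be the convex set of vectors $\mu(\phi)$ with $\mu(\phi_k)<\infty$ and $h(\mu)>-\infty$. Let $\cA_1$ be the interior of $\{v':v\in\mathcal V\}$, and let $g_1(u)=\inf\{w:(u,w)\in\mathcal V\}$. The \emph{admissible set} is
\[
\cA=\{v\in\R^k\ :\ v'\in\cA_1,\ v_k>g_1(v')\}.
\]
It is open, because $g_1$ is finite and convex on $\cA_1$, hence continuous there. In all the theorems, Assumption \ref{ass} holds and $a\in\cA$.

Theorems \ref{thm1}--\ref{thm5} below contain, in this order, Theorems 2.1, 2.3, 2.4, 2.5 and 2.7 of \cite{N}. The last one also contains Theorem 4.2 of \cite{N}.

\begin{theorem}\label{thm1}
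The entropy $h$ has a unique maximizer $\lambda^*$ on $\cT_0(a)$. For each $j\ge1$,
\[
\lim_{\delta\to0}\lim_{n\to\infty}\PP\big((X_1,\dots,X_j)\in\cdot\ \big|\ C_n^\delta\big)=(\lambda^*)^{\otimes j},
\]
and both limits exist in total variation.
\end{theorem}

The form of $\lambda^*$ is governed by the following sets, taken from \cite{N}.

\begin{definition}\label{defS}
Let $\Lambda(q)=\log\lambda(e^{q\cdot\phi})$ for $q\in\R^k$, and let $\partial\Lambda$ be its subdifferential. A point $u\in\cA_1$ belongs to $\cS_1$ if $(u,w)\in\partial\Lambda(p',0)$ for some $p'\in\R^{k-1}$ and $w\in\R$. In that case $p'$ is unique, as shown in Section \ref{sec35}, and $g_2(u)$ denotes the infimum of the last coordinate over $\partial\Lambda(p',0)$. We put $\cS_2=\cA_1\setminus\cS_1$.
\end{definition}

\begin{theorem}\label{thm2}
There is $\beta\in\R^k$ such that the density of $\lambda^*$ is proportional to $e^{\beta\cdot\phi}$, and $\lambda^*(\phi_i)=a_i$ for $i<k$. Moreover:
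\begin{enumerate}
\item[(i)] If $a'\in\cS_1$ and $a_k\ge g_2(a')$, then $\beta_k=0$ and $\lambda^*(\phi_k)=g_2(a')$.
\item[(ii)] If $a'\in\cS_2$, or if $a'\in\cS_1$ and $a_k<g_2(a')$, then $\beta_k<0$ and $\lambda^*(\phi_k)=a_k$.
\end{enumerate}
\end{theorem}

We call
\[
s=a_k-\lambda^*(\phi_k)
\]
the \emph{excess}. It equals $a_k-g_2(a')$ in case (i) and $0$ in case (ii). The remaining theorems describe how it is distributed among the coordinates.

\begin{theorem}\label{thm3}
For $(\mu,z)\in\cM\times[0,\infty)$, let
\[
J(\mu,z)=\begin{cases}h(\lambda^*)-h(\mu)&\text{if }\mu\in\cT_0(a-ze_k),\\ \infty&\text{otherwise.}\end{cases}
\]
For every open set $O$ and every closed set $F$ in $\cM\times[0,\infty)$,
\begin{align*}
\liminf_{\delta\to0}\liminf_{n\to\infty}\frac1n\log\PP\big((L_n,M_n)\in O\,\big|\,C_n^\delta\big)&\ge-\inf_OJ,\\
\limsup_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP\big((L_n,M_n)\in F\,\big|\,C_n^\delta\big)&\le-\inf_FJ.
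\end{align*}
\end{theorem}

\begin{theorem}\label{thm4}
For every $\epsilon>0$,
\[
\limsup_{\delta\to0}\limsup_{n\to\infty}\frac1n\log\PP\big(M_n+N_n\ge s+\epsilon\,\big|\,C_n^\delta\big)<0.
\]
In particular $\lim_{\delta\to0}\lim_{n\to\infty}\PP(M_n<s+\epsilon\,|\,C_n^\delta)=1$, so there is no localization when $s=0$.
\end{theorem}

Now suppose $s>0$. As in \cite{N}, localization is stated for the reference measure $\QQ=(\lambda^*)^{\otimes\mathbb N}$. Let $m<k$ be the largest index with $\beta_m\ne0$. Since $e^{\beta\cdot\phi}$ is integrable, this index exists and $b:=-\beta_m>0$.

\begin{theorem}\label{thm5}
Assume that $s>0$, and that $\phi_m(x)/\phi_k(x)^\gamma\to1$ as $x\to\infty$ for some $\gamma\in(0,1)$. Then, for $0<t<s$,
\begin{equation}\label{lowtail}
\limsup_{\delta\to0}\limsup_{n\to\infty}\frac1{n^\gamma}\log\QQ\big(M_n\le t\,\big|\,C_n^\delta\big)\le-bs\,(t^{\gamma-1}-s^{\gamma-1})<0.
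\end{equation}
Furthermore, for every $\epsilon>0$,
\begin{equation}\label{onesite}
\lim_{\delta\to0}\lim_{n\to\infty}\QQ\big(|M_n-s|<\epsilon,\ N_n<\epsilon\,\big|\,C_n^\delta\big)=1.
\end{equation}
\end{theorem}

\begin{remark}\label{ref}
The following observation is from \cite{N}. For $q\in\R^k$, the function $e^{nq\cdot S_n}$ varies on $C_n^\delta$ by a factor of at most $e^{2n\delta|q|}$. So replacing $\lambda$ by $e^{q\cdot\phi}\lambda$ changes conditional probabilities by at most this factor. Hence Theorems \ref{thm3} and \ref{thm4} also hold for $\QQ(\,\cdot\,|C_n^\delta)$ and for the uniform distribution on $C_n^\delta$.
\end{remark}

\section{Duality and equivalence of ensembles}\label{sec3}

\subsection{Preliminaries}
Besides the law of large numbers and the basic properties of relative entropy, we use three classical results.
\begin{itemize}
\item \emph{Hoeffding's inequality} \cite{H}. The average of $N$ independent $[0,1]$-valued variables differs from its mean by $\epsilon$ or more with probability at most $2e^{-2N\epsilon^2}$.
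\item \emph{Pinsker's inequality}. For probability measures, $2\|\mu-\nu\|^2\le H(\mu|\nu)$.
\item \emph{Sanov's upper bound} \cite[Section 6.2]{DZ}, needed only for Theorem \ref{thm3}. The sublevel sets of $H(\cdot|\lambda)$ are compact, and $\limsup_n\frac1n\log\PP(L_n\in\Gamma)\le-\inf_\Gamma H(\cdot|\lambda)$ for every closed $\Gamma\subset\cM$.
\end{itemize}

By (C1) and (C3), for every $\eta>0$ there is a constant $C_\eta$ such that
\begin{equation}\label{growth}
\phi_i\le\eta\phi_k+C_\eta\qquad(i<k).
\end{equation}
Therefore the set $D=\{\Lambda<\infty\}$, which contains $0$, satisfies
\[
\{q_k<0\}\subset D\subset\{q_k\le0\}.
\]
For $q\in D$, define the tilted measure $\nu_q=e^{q\cdot\phi-\Lambda(q)}\lambda$. Different $q$ give different measures, since $1,\phi_1,\dots,\phi_k$ have different orders of growth. Finally, if $\mu(\phi_1)<\infty$, then
\begin{equation}\label{hH}
H(\mu|\lambda)=-h(\mu)+\mu(\phi_1)+\log Z.
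\end{equation}

\subsection{The dual problem}
For $v\in\R^k$ and $\delta\ge0$, let
\[
G_{v,\delta}(q)=q\cdot v-\delta|q|-\Lambda(q).
\]
If $\mu\in\cT_\delta(v)$ and $q\in D$, then $q\cdot\mu(\phi)\ge q\cdot v-\delta|q|$, because $q_k\le0$. Thus
\begin{equation}\label{key}
H(\mu|\lambda)=H(\mu|\nu_q)+q\cdot\mu(\phi)-\Lambda(q)\ \ge\ H(\mu|\nu_q)+G_{v,\delta}(q).
\end{equation}

\begin{lemma}\label{dual}
Let $v\in\R^k$ and $\delta\ge0$.
\begin{enumerate}
\item[(a)] A point $p\in D$ maximizes $G_{v,\delta}$ if and only if
\begin{equation}\label{kkt}
\nu_p\in\cT_\delta(v)\qquad\text{and}\qquad p\cdot\nu_p(\phi)=p\cdot v-\delta|p|.
\end{equation}
In that case $H(\nu_p|\lambda)=G_{v,\delta}(p)$, and $\nu_p$ is the only minimizer of $H(\cdot|\lambda)$ on $\cT_\delta(v)$. In particular there is at most one such $p$.
\item[(b)] If $v\in\cA$, then $G_{v,\delta}$ has a maximizer in $D$.
\end{enumerate}
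\end{lemma}

\begin{proof}
(a) If \eqref{kkt} holds, then $H(\nu_p|\lambda)=p\cdot\nu_p(\phi)-\Lambda(p)=G_{v,\delta}(p)$. Taking $\mu=\nu_p$ in \eqref{key} shows that $p$ is a maximizer. Taking $q=p$ shows that $\nu_p$ is the only minimizer.

Conversely, let $p$ be a maximizer. Fix $q\in D$ and put $f=(q-p)\cdot(\phi-v)$. By the convexity of $|\cdot|$ and the bound $\log u\le u-1$, for $0<t\le1$,
\[
0\le\frac{G_{v,\delta}(p)-G_{v,\delta}(p+t(q-p))}t\le\nu_p\Big(\frac{e^{tf}-1}t\Big)+\delta|q|-\delta|p|.
\]
The integrand is integrable for $t=1$ and decreases to $f$ as $t\downarrow0$. By monotone convergence, $\nu_p(f)\ge\delta|p|-\delta|q|$. The choice $q=p-e_k$ shows that $\nu_p(\phi_k)<\infty$, so $\nu_p(\phi)$ is finite. The inequality now reads
\[
\ell(q)\ge\ell(p)\quad\text{for all }q\in D,\qquad\text{where }\ \ell(q)=q\cdot(\nu_p(\phi)-v)+\delta|q|.
\]
The function $\ell$ is positively homogeneous and bounded below on the cone $\{q_k<0\}$. Hence it is nonnegative there, and by continuity on $\{q_k\le0\}$. Taking $q=\pm e_i$ for $i<k$, and $q=-e_k$, gives $\nu_p\in\cT_\delta(v)$. The second condition in \eqref{kkt} follows from $0\le\ell(p)\le\ell(0)=0$.

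(b) Choose $r>0$ such that the $2k$ points $v\pm re_i$ lie in $\cA$. By the definition of $\cA$ and \eqref{hH}, each set $\cT_0(v\pm re_i)$ contains a measure with $H(\mu|\lambda)<\infty$. By \eqref{key}, the functions $G_{v\pm re_i,0}$ are bounded above by a constant $C$. Therefore $G_{v,\delta}(q)\le C-r\max_i|q_i|$. Since $G_{v,\delta}$ is upper semicontinuous by Fatou's lemma and vanishes at $0$, it attains its maximum in $D$.
\end{proof}

For $\delta\ge0$, let $p^\delta$ be the maximizer of $G_{a,\delta}$, and put
\[
\lambda_\delta=\nu_{p^\delta},\qquad I_\delta=H(\lambda_\delta|\lambda)=G_{a,\delta}(p^\delta).
\]
Every $\mu\in\cT_0(a)$ has $\mu(\phi_1)=a_1$. So by \eqref{hH}, the measure $\lambda^*:=\lambda_0$ is the unique maximizer of $h$ on $\cT_0(a)$. From $\cT_0(a)\subset\cT_\delta(a)$, and from \eqref{key} with $\mu=\lambda_\delta$ and $q=p^0$, we get
\[
I_0\ge I_\delta\ge H(\lambda_\delta|\lambda^*)+I_0-\delta|p^0|.
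\]
Consequently
\begin{equation}\label{stab}
I_0-\delta|p^0|\le I_\delta\le I_0,\qquad H(\lambda_\delta|\lambda^*)\le\delta|p^0|.
\end{equation}

\subsection{Comparison with a product measure}
The next lemma says that raising $S_n^k$ costs nothing on the exponential scale. The maximum of an empty list is taken to be $0$.

\begin{lemma}\label{lower}
Suppose that $H(\mu|\lambda)$ and $\mu(\phi_k)$ are finite. Let $r\ge0$ and $z_1,\dots,z_r>0$. If an open set $U\subset\cM\times\R^k\times[0,\infty)$ contains the point
\[
\xi=\Big(\mu,\ \mu(\phi)+(z_1+\dots+z_r)e_k,\ \max_lz_l\Big),
\]
then $\liminf_n\frac1n\log\PP((L_n,S_n,M_n)\in U)\ge-H(\mu|\lambda)$.
\end{lemma}

\begin{proof}
Let $W_n(z)=\{x:nz\le\phi_k(x)\le nz+1\}$. By Lemma \ref{aux}, on this set $\phi_i=o(n)$ uniformly for $i<k$, and $\lambda(W_n(z))=e^{-o(n)}$. Consider the law
\[
R_n=\lambda(\,\cdot\,|W_n(z_1))\otimes\dots\otimes\lambda(\,\cdot\,|W_n(z_r))\otimes\mu^{\otimes(n-r)},
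\]
and let $f_n$ be its density with respect to $\lambda^{\otimes n}$. Under $R_n$, the law of large numbers gives
\[
(L_n,S_n,M_n)\to\xi\qquad\text{and}\qquad\frac1n\log f_n\to H(\mu|\lambda)
\]
in probability. For $M_n$ we also used that $n\mu(\phi_k>\epsilon n)\to0$ for each $\epsilon>0$, as $\phi_k$ is $\mu$-integrable. Hence, for any $c>H(\mu|\lambda)$,
\[
e^{nc}\,\PP\big((L_n,S_n,M_n)\in U\big)\ge R_n\big((L_n,S_n,M_n)\in U,\ f_n\le e^{nc}\big)\to1.\qedhere
\]
\end{proof}

\begin{proposition}\label{dom}
For each $\delta>0$, we have $\PP(C_n^\delta)=e^{-nI_\delta+o(n)}$. Uniformly over events $E$ depending on $X_1,\dots,X_n$,
\begin{equation}\label{domination}
\PP(E\,|\,C_n^\delta)\le e^{o(n)}\lambda_\delta^{\otimes n}(E).
\end{equation}
\end{proposition}

\begin{proof}
On $C_n^\delta$ we have $p^\delta\cdot S_n-\Lambda(p^\delta)\ge G_{a,\delta}(p^\delta)=I_\delta$. Therefore
\[
\PP(E\cap C_n^\delta)=\int_{E\cap C_n^\delta}e^{-n(p^\delta\cdot S_n-\Lambda(p^\delta))}\,d\lambda_\delta^{\otimes n}\le e^{-nI_\delta}\lambda_\delta^{\otimes n}(E).
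\]
It remains to bound $\PP(C_n^\delta)$ from below. For $0<t<1$, the measure $\mu=(1-t)\lambda_\delta+t\lambda^*$ lies in $\cT_{(1-t)\delta}(a)$. So there is $z>0$ such that $\mu(\phi)+ze_k$ lies in the open box $\prod_i(a_i-\delta,a_i+\delta)$. Lemma \ref{lower} and the convexity of relative entropy give
\[
\liminf_{n\to\infty}\frac1n\log\PP(C_n^\delta)\ge-H(\mu|\lambda)\ge-(1-t)I_\delta-tI_0.
\]
Let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $f:(0,\infty)^j\to[0,1]$ be a Borel function. Let $T_n$ be the average of $f$ over the $\lfloor n/j\rfloor$ disjoint blocks $(X_1,\dots,X_j)$, $(X_{j+1},\dots,X_{2j})$, and so on. By \eqref{domination} and Hoeffding's inequality, uniformly in $f$,
\begin{equation}\label{conc}
\PP\big(|T_n-\lambda_\delta^{\otimes j}(f)|\ge\epsilon\,\big|\,C_n^\delta\big)\le2\exp\big(o(n)-2\lfloor n/j\rfloor\epsilon^2\big).
\end{equation}
The event $C_n^\delta$ is invariant under permutations, so $\E[T_n|C_n^\delta]=\E[f(X_1,\dots,X_j)|C_n^\delta]$. This number therefore differs from $\lambda_\delta^{\otimes j}(f)$ by at most $\epsilon$ plus the right side of \eqref{conc}. Since $\epsilon>0$ is arbitrary, the conditional law of $(X_1,\dots,X_j)$ converges to $\lambda_\delta^{\otimes j}$ in total variation as $n\to\infty$. By \eqref{stab} and Pinsker's inequality,
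\begin{equation}\label{tv}
\|\lambda_\delta^{\otimes j}-(\lambda^*)^{\otimes j}\|\le\sqrt{j\delta|p^0|/2},
\end{equation}
which tends to $0$ with $\delta$.\qed

\begin{remark}
For the other reference measures of Remark \ref{ref}, including the uniform distribution, the right side of \eqref{conc} gains a factor $e^{2n\delta|q|}$. It still tends to $0$ when $j\delta|q|<\epsilon^2$. So for these ensembles too, $\lim_{\delta\to0}\limsup_{n\to\infty}$ of the distance between the marginal and $(\lambda^*)^{\otimes j}$ is zero.
\end{remark}

\subsection{Characterization of the maximizer}\label{sec35}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\lambda^*=\nu_{p^0}\in\cT_0(a)$, the first assertion holds with $\beta=p^0-e_1$. Note that $\beta_k=p^0_k\le0$.

By definition, $v\in\partial\Lambda(p)$ means that $p\in D$ and $p$ maximizes $G_{v,0}$. When $p_k=0$ and $\delta=0$, the second condition in \eqref{kkt} follows from the first. So Lemma \ref{dual}(a) gives, for $p=(p',0)\in D$,
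\[
\partial\Lambda(p)=\{v:\nu_p\in\cT_0(v)\}=\{\nu_p(\phi)+te_k:t\ge0\},
\]
where the set is empty if $\nu_p(\phi_k)=\infty$. If two such vectors $p$ both witness that $u\in\cS_1$, then both maximize $G_{(u,w),0}$ for large $w$, and so they are equal. This justifies Definition \ref{defS} and shows that $g_2(u)=\nu_p(\phi_k)$.

It follows that case (i) holds exactly when $a\in\partial\Lambda(p',0)$ for some $p'$, that is, exactly when $p^0_k=0$. In that case $\lambda^*(\phi_k)=g_2(a')$. In case (ii) we therefore have $p^0_k<0$. By \eqref{kkt}, $p^0_k(\lambda^*(\phi_k)-a_k)=0$, and so $\lambda^*(\phi_k)=a_k$.
\end{proof}

\section{Localization and delocalization}\label{sec4}

\subsection{Large deviations for the empirical distribution and the maximum component}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{hH}, $J(\mu,z)=H(\mu|\lambda)-I_0$ for $\mu\in\cT_0(a-ze_k)$. By Proposition \ref{dom} and \eqref{stab}, $\lim_{\delta\to0}\lim_{n\to\infty}\frac1n\log\PP(C_n^\delta)=-I_0$. It is thus enough to estimate the probabilities of intersections with $C_n^\delta$.

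Step 1. Lower bound. Let $(\mu,z)\in O$ with $J(\mu,z)<\infty$, and put $w=a_k-\mu(\phi_k)\ge z$. If $z=0<w$, replace $z$ by a positive number so small that $z\le w$ and $(\mu,z)\in O$ still hold; this does not change $J$. We can now write $w=z_1+\dots+z_r$ with all $z_l>0$ and $\max_lz_l=z$, taking $r=0$ if $w=0$. For every $\delta>0$, Lemma \ref{lower} gives
\[
\liminf_{n\to\infty}\frac1n\log\PP\big(\{(L_n,M_n)\in O\}\cap C_n^\delta\big)\ge-H(\mu|\lambda)=-I_0-J(\mu,z).
\]

Step 2. Upper bound. Fix a real number $c<\inf_FJ$. Let $\Gamma_\delta\subset\cM$ be the closure of the set of all values taken by $L_n$ on the events $\{(L_n,M_n)\in F\}\cap C_n^\delta$, for $n\ge1/\delta$. These sets decrease as $\delta\downarrow0$.

Suppose that $\mu$ belongs to all of them. Then there is a sequence of configurations in these events, with $\delta\to0$ and $n\to\infty$, along which $L_n\to\mu$ and $S_n\to a$. As $M_n\le S_n^k$, we may assume that $M_n\to z$, and then $(\mu,z)\in F$. For $\eta>0$, $R\ge C_\eta$ and $i<k$, every configuration satisfies
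\[
L_n(\phi_k\wedge R)+M_n\le S_n^k+\frac Rn,\qquad S_n^i-\eta S_n^k\le L_n(\phi_i\wedge R)\le S_n^i,
\]
the second relation by \eqref{growth}. The truncated functions are bounded and continuous. Passing to the limit along the sequence, then letting $R\to\infty$ and $\eta\to0$, we find that $\mu\in\cT_0(a-ze_k)$. Hence $H(\mu|\lambda)=I_0+J(\mu,z)>I_0+c$.

So the compact set $\{H(\cdot|\lambda)\le I_0+c\}$ is disjoint from $\bigcap_\delta\Gamma_\delta$, and therefore from $\Gamma_\delta$ for all small $\delta$. For such $\delta$, Sanov's bound yields
\[
\limsup_{n\to\infty}\frac1n\log\PP\big(\{(L_n,M_n)\in F\}\cap C_n^\delta\big)\le\limsup_{n\to\infty}\frac1n\log\PP(L_n\in\Gamma_\delta)\le-I_0-c.
\]
Let $c$ increase to $\inf_FJ$.
\end{proof}

\subsection{Tail estimates for the maximum component}

\begin{proof}[Proof of Theorem \ref{thm4}]
Choose $R>0$ such that $f=\phi_k\wedge R$ satisfies $\lambda^*(\phi_k)\le\lambda^*(f)+\epsilon/4$. By \eqref{tv}, $\lambda^*(f)+\delta\le\lambda_\delta(f)+\epsilon/4$ for all small $\delta$. For such $\delta$ and for $n\ge8R/\epsilon$, on the event $C_n^\delta\cap\{M_n+N_n\ge s+\epsilon\}$ we have
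\[
L_n(f)\le S_n^k-M_n-N_n+\frac{2R}n\le\lambda^*(\phi_k)+\delta-\epsilon+\frac\epsilon4\le\lambda_\delta(f)-\frac\epsilon4.
\]
Apply \eqref{conc} to $f/R$ with $j=1$. The conditional probability is at most $2\exp(o(n)-n\epsilon^2/(8R^2))$, and $R$ does not depend on $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
By (C3) and the hypothesis on $\phi_m$, the density of $\lambda^*$ satisfies
\begin{equation}\label{density}
\frac{d\lambda^*}{dx}=\exp\big(-(b+o(1))\phi_k(x)^\gamma\big)\qquad\text{as }x\to\infty.
\end{equation}
Recall that $\lambda^*(\phi)+se_k=a$. If $X_1\in W_n(s)$ and $X_2,\dots,X_n$ are independent with law $\lambda^*$, then $S_n\to a$ in probability. By Lemma \ref{aux} and \eqref{density}, for each $\delta>0$,
\begin{equation}\label{denom}
\QQ(C_n^\delta)\ge(1-o(1))\,\lambda^*(W_n(s))\ge\exp\big(-bs^\gamma n^\gamma-o(n^\gamma)\big).
\end{equation}

Let $Y=\phi_k(X_1)$, so that $\E_\QQ Y=a_k-s$. Fix $0<c<b$. By \eqref{density} and (C2) for $\phi_m$, the number $B=\E_\QQ[Y^2e^{cY^\gamma}]$ is finite. Put $\theta=c(tn)^{\gamma-1}$. On $\{Y\le tn\}$ we have $\theta Y\le cY^\gamma$. Since $e^u\le1+u+u^2e^u$ for $u\ge0$, it follows that
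\[
\E_\QQ\big[e^{\theta Y};\,Y\le tn\big]\le1+\theta(a_k-s)+B\theta^2.
\]
By Markov's inequality and independence,
\[
\QQ(M_n\le t,\ S_n^k\ge a_k-\delta)\le e^{-n\theta(a_k-\delta)}\,\E_\QQ\big[e^{\theta Y};\,Y\le tn\big]^n\le\exp\big(-n\theta(s-\delta)+Bn\theta^2\big).
\]
Here $n\theta=ct^{\gamma-1}n^\gamma$, while $n\theta^2=o(n^\gamma)$ because $\theta\to0$. Dividing by \eqref{denom} gives
\[
\limsup_{n\to\infty}\frac1{n^\gamma}\log\QQ(M_n\le t\,|\,C_n^\delta)\le-c(s-\delta)t^{\gamma-1}+bs^\gamma.
\]
Letting $\delta\to0$ and $c\uparrow b$ proves \eqref{lowtail}.

For \eqref{onesite} we may assume $\epsilon<s$. Let $\delta$ be small. By \eqref{lowtail}, Theorem \ref{thm4} and Remark \ref{ref}, the inequalities $M_n>s-\epsilon/2$ and $M_n+N_n<s+\epsilon/2$ both hold with $\QQ(\,\cdot\,|C_n^\delta)$-probability tending to $1$. Together they imply $|M_n-s|<\epsilon$ and $N_n<\epsilon$.
\end{proof}

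\section{Examples}\label{sec5}
The two examples below are those of \cite[Sections 5.2 and 5.3]{N}. In both, the phase transition can be read from the family of tilted measures.

\subsection{Two constraints}
Let $\phi=(x,x^2)$, for which $\cA=\{a_1>0,\ a_2>a_1^2\}$. The measures $\nu_{(p_1,0)}$ are the exponential laws, so $\cS_1=(0,\infty)$ and $g_2(a_1)=2a_1^2$. The excess is $s=\max(a_2-2a_1^2,0)$. When it is positive, $\lambda^*$ is exponential with mean $a_1$, and Theorem \ref{thm5} applies with $\gamma=1/2$ and $b=1/a_1$.

\subsection{Three constraints}
Let $\phi=(x,x^2,x^3)$. The measures $\nu_{(p_1,p_2,0)}$ are the tilted measures of the previous example, and their third moments are finite. By Lemma \ref{dual}, one of them has first two moments $(a_1,a_2)$ exactly when the excess in that example vanishes. So a point $(a_1,a_2)\in\cA_1$ lies in $\cS_1$ if and only if $a_2\le2a_1^2$.

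\appendix
\section{Auxiliary lemma}
This is the only place where (C4) is used.

\begin{lemma}\label{aux}
Fix $z>0$ and let $W_n(z)=\{x:nz\le\phi_k(x)\le nz+1\}$. Then $\inf W_n(z)\to\infty$, and $\sup_{W_n(z)}\phi_i=o(n)$ for $i<k$. There is a constant $C'$ such that, for large $n$, the set $W_n(z)$ is an interval of length at least $n^{-C'}$. In particular, $\lambda(W_n(z))=e^{-o(n)}$.
\end{lemma}

\begin{proof}
The first two assertions follow from (C1) and \eqref{growth}. For large $n$, the set $W_n(z)$ is a compact interval on which $\phi_k$ increases by $1$. By (C4), the derivative of $\phi_k$ there is at most $C(nz+1)^C$, so the mean value theorem gives the bound on the length. The density $Z^{-1}e^{-\phi_1}$ of $\lambda$ is $e^{-o(n)}$ uniformly on this interval.
\end{proof}

\end{document}
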